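\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem{que}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pt}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\dom}{dom}

\title{Analytic Hausdorff gaps over density ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff gap over an ideal $\I$ on $\omega$ is a pair of families of subsets of $\omega$ which are orthogonal and $\sigma$-directed modulo $\I$, but cannot be separated by a single set. Todorcevic proved that over $Fin$ no such pair is analytic. Farah found analytic Hausdorff gaps over all tall $F_\sigma$ P-ideals and asked whether there is one over the ideal $\Z$ of sets of asymptotic density zero.

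We answer this question in the negative. More generally, we show that there is no analytic Hausdorff gap over a density ideal if and only if the ideal is generated by a uniformly bounded sequence of measures. This covers all Erd\H{o}s-Ulam ideals and decides the matter for every simple density ideal $\Z_g$. We also extend Farah's theorem by constructing a Borel Hausdorff gap over every analytic P-ideal which is not a generalized density ideal. Finally, we consider orthogonal $\sigma$-directed pairs with only one analytic side. Over $\Z$ such a pair can be separated up to an arbitrarily small density, but under the Continuum Hypothesis it need not be separated exactly.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\omega$ is the set of natural numbers, each $n\in\omega$ is regarded as the set of its predecessors, and $\card(A)$ is the number of elements of $A$. An \emph{ideal} is a family $\I\subseteq\pt(\omega)$ which is closed under subsets and finite unions, contains the family $Fin$ of finite sets, and does not contain $\omega$. It is \emph{tall} if every infinite set has an infinite subset in $\I$. It is a \emph{P-ideal} if for all $A_0,A_1,\ldots\in\I$ there is $A\in\I$ with all $A_n\setminus A$ finite. Words such as Borel and analytic refer to the Cantor set topology of $\pt(\omega)$.

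Our main example is
$$\Z:=\Big\{A\subseteq\omega:\ \lim_{n\to\infty}\frac{\card(A\cap n)}{n}=0\Big\}.$$
Replacing the denominator by $g(n)$, where $g(n)\to\infty$ and $n/g(n)\not\to0$, one obtains the \emph{simple density ideal} $\Z_g$, studied in \cite{BDFS} and \cite{KPST}. Giving the points weights $f(i)\geq0$ with $\sum_i f(i)=\infty$, and dividing the weight of $A\cap n$ by the weight of $n$, one obtains the \emph{Erd\H{o}s-Ulam ideals} of \cite{JK}. All these are \emph{density ideals} in the sense of \cite{AQ}, that is, ideals of the form
$$\{A\subseteq\omega:\ \lim_{n\to\infty}\mu_n(A)=0\},$$
where the $\mu_n$ are measures with pairwise disjoint finite supports. We say that the sequence $(\mu_n)$ \emph{generates} this ideal. We call a density ideal \emph{bounded} if it is generated by some sequence with $\sup_n\mu_n(\omega)<\infty$. For instance, $\Z$ is generated by the uniform probability measures on the intervals $[2^n,2^{n+1})$.

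This paper is about gaps in the quotients $\pt(\omega)/\I$ over such ideals.

\begin{df}
Let $\I$ be an ideal and $\A,\B\subseteq\pt(\omega)$.
\begin{itemize}
\item $\A$ and $\B$ are \emph{$\I$-orthogonal} if $A\cap B\in\I$ for all $A\in\A$ and $B\in\B$.
\item A set $C$ \emph{separates} $\A$ from $\B$ if $A\setminus C\in\I$ and $B\cap C\in\I$ for all $A\in\A$ and $B\in\B$.
\item A nonempty family $\A$ is \emph{$\sigma$-directed modulo $\I$} if for all $A_0,A_1,\ldots\in\A$ there is $A\in\A$ with $A_n\setminus A\in\I$ for every $n$.
\end{itemize}
The pair $(\A,\B)$ is a \emph{Hausdorff gap over $\I$} if the two families are $\I$-orthogonal and $\sigma$-directed modulo $\I$, and no set separates them. It is \emph{analytic} (\emph{Borel}) if both families are.
\end{df}

Hausdorff \cite{H} constructed such a gap over $Fin$ by transfinite recursion. Todorcevic \cite{T1} proved that no gap of this kind over $Fin$ has even one analytic side, and in \cite{T2} he took up the study of gaps in other analytic quotients. There the situation is different: Farah \cite{AHG} proved that there is an analytic Hausdorff gap over every tall $F_\sigma$ P-ideal. He asked whether there is one over $\Z$, and more generally which analytic P-ideals admit one (see \cite[Chapter 5]{AQ} and \cite{AHG}). In \cite{AHG2} he returned to the first question and showed that an analytic Hausdorff gap over $\Z$, should it exist, would have to look quite different from the known examples. As far as we know, this is the strongest result on the question so far.

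We prove in ZFC that \emph{there is no analytic Hausdorff gap over $\Z$}, and we answer the second question for all density ideals. Our dividing condition also appears in the treatment of simple density ideals by Kwela, Pop{\l}awski, Swaczyna and Tryba \cite{KPST}, where gaps are not considered. They cut $\omega$ into the blocks on which $g$ lies between two consecutive powers of $2$, and divide the ideals $\Z_g$ according to whether the masses of these blocks stay bounded \cite[Section 6]{KPST}. It turns out that exactly this condition governs analytic Hausdorff gaps. If the masses are bounded, then an exhaustion argument ends after the same number of steps in every block, and this lets us build a separating set. If they are not, then we place finite obstructions on blocks far from each other and argue by cases, according to which finite alternative occurs infinitely often. The Kat\v{e}tov antichain of \cite[Section 5]{KPST} is built on the same pattern.

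Section \ref{sec:prelim} recalls Solecki's representation of analytic P-ideals by submeasures and translates our problem into that language.

Section \ref{sec:nogaps} contains the main result: there are no analytic Hausdorff gaps over bounded density ideals. In particular, there are none over $\Z$ or over any other Erd\H{o}s-Ulam ideal.

In Section \ref{sec:gaps} we give a finite criterion for the existence of a Borel Hausdorff gap. We use it to find such a gap over every analytic P-ideal which is not a generalized density ideal. This includes the theorem of \cite{AHG}.

Section \ref{sec:density} characterizes the density ideals, and the simple density ideals, over which there is an analytic Hausdorff gap. The characterization for arbitrary analytic P-ideals remains open.

Section \ref{sec:oneside} deals with pairs in which only one side is analytic. We prove an approximate form of Todorcevic's theorem for bounded density ideals, and end with an example showing that its exact form fails for $\Z$ under the Continuum Hypothesis.

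\section{Preliminaries on submeasures}\label{sec:prelim}

A \emph{submeasure} on a set $X$ is a monotone and subadditive function $\varphi\colon\pt(X)\to[0,\infty]$ which vanishes on $\emptyset$ and is finite on finite sets. A submeasure on $\omega$ is \emph{lower semicontinuous} (lsc) if $\varphi(A)=\sup_n\varphi(A\cap n)$ for all $A$. It is then countably subadditive. We put
$$\Exh(\varphi):=\{A\subseteq\omega:\ \lim_{n\to\infty}\varphi(A\setminus n)=0\}.$$
This family is either $\pt(\omega)$ or an $F_{\sigma\delta}$ P-ideal. The converse is due to Solecki.

\begin{thm}[{\cite[Theorem 3.1]{S}}]\label{solecki}
Every analytic P-ideal equals $\Exh(\varphi)$ for some lsc submeasure $\varphi$. \qed
\end{thm}

We will often use the following immediate observation. If $\varphi$ is lsc and the sets $X_k$ are finite and pairwise disjoint, then
\begin{equation}\label{blocks}
\sum_{k}\varphi(X_k)<\infty\ \Longrightarrow\ \bigcup_{k}X_k\in\Exh(\varphi)\ \Longrightarrow\ \lim_{k\to\infty}\varphi(X_k)=0.
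\end{equation}

If the $\varphi_n$ are submeasures concentrated on pairwise disjoint finite sets, then $\Exh(\sup_n\varphi_n)=\{A:\varphi_n(A)\to0\}$. Ideals of this form are called \emph{generalized density ideals} (see e.g. \cite{CR}). In particular, every density ideal is an analytic P-ideal.

The next Lemma replaces the two sides of a potential gap by two submeasures.

\begin{lem}\label{reduction}
Let $\I$ be an analytic P-ideal. Suppose that $\A$ and $\B$ are analytic, $\I$-orthogonal and $\sigma$-directed modulo $\I$. Then there are lsc submeasures $\alpha$ and $\beta$ such that $\A\subseteq\Exh(\alpha)$, $\B\subseteq\Exh(\beta)$ and $\Exh(\alpha)\cap\Exh(\beta)=\I$.
\end{lem}

\begin{proof}
Let $\A':=\{X:\ X\setminus A\in\I\text{ for some }A\in\A\}$. This family is analytic and contains $\A\cup\I$. It is closed under subsets and, since $\A$ is directed, under finite unions.

Given $X_0,X_1,\ldots\in\A'$, there is one $A\in\A$ with $X_n\setminus A\in\I$ for all $n$. As $\I$ is a P-ideal, some $Y\in\I$ contains each $X_n\setminus A$ up to a finite set. Then $A\cup Y\in\A'$ contains each $X_n$ up to a finite set. Hence $\A'$ is an analytic P-ideal or $\pt(\omega)$. In both cases $\A'=\Exh(\alpha)$ for an lsc submeasure $\alpha$, by Theorem \ref{solecki} or by taking $\alpha=0$.

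Define $\B'=\Exh(\beta)$ in the same way. If $X\setminus A\in\I$ and $X\setminus B\in\I$ for some $A\in\A$ and $B\in\B$, then
$$X\subseteq(X\setminus A)\cup(X\setminus B)\cup(A\cap B)\in\I.$$
Thus $\A'\cap\B'=\I$.
\end{proof}

Over a density ideal, orthogonality is automatically uniform on the blocks.

\begin{lem}\label{uniform}
Let $\I$ be generated by measures $\mu_n$ with supports $I_n$, and let $\alpha,\beta$ be lsc submeasures with $\Exh(\alpha)\cap\Exh(\beta)\subseteq\I$. Then for every $\eps>0$ there are $\gamma>0$ and $N\in\omega$ such that, for all $n\geq N$ and $X\subseteq I_n$,
$$\alpha(X)\leq\gamma\ \text{ and }\ \beta(X)\leq\gamma\ \Longrightarrow\ \mu_n(X)\leq\eps.$$
\end{lem}

\begin{proof}
Otherwise there are $n_0<n_1<\ldots$ and $X_k\subseteq I_{n_k}$ with $\alpha(X_k),\beta(X_k)\leq2^{-k}$ and $\mu_{n_k}(X_k)>\eps$. By \eqref{blocks}, the set $\bigcup_kX_k$ belongs to $\Exh(\alpha)\cap\Exh(\beta)$. It does not belong to $\I$, a contradiction.
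\end{proof}

\section{Separation over bounded density ideals}\label{sec:nogaps}

We will build the separating set block by block, and for this we need two finite lemmas. The first is the classical exhaustion argument behind the Lebesgue decomposition theorem. What matters is that the number of steps does not depend on the size of the block.

\begin{lem}\label{exhaustion}
Let $\mu$ be a measure on a finite set $F$ with $\mu(F)\leq1$, let $\E\subseteq\pt(F)$ and $\eps>0$. There is a union $C$ of fewer than $1/\eps$ members of $\E$ (possibly none) such that $\mu(E\setminus C)\leq\eps$ for all $E\in\E$.
\end{lem}

\begin{proof}
Start with $C=\emptyset$. As long as some $E\in\E$ satisfies $\mu(E\setminus C)>\eps$, replace $C$ by $C\cup E$. Each step increases $\mu(C)$ by more than $\eps$, so there are fewer than $1/\eps$ steps.
\end{proof}

Applied to the sets of small submeasure $\alpha$, Lemma \ref{exhaustion} gives a set which separates up to an error $\eps$. The difficulty is that this set depends on $\eps$, while we need one set with errors tending to zero. To get it, we apply Lemma \ref{exhaustion} to both sides at every level of accuracy, and give each point to the side which claims it at the finest level.

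\begin{lem}\label{finite}
Let $\mu$ be a measure and $\alpha,\beta$ submeasures on a finite set $F$, with $\mu(F)\leq1$. Let $\gamma_0,\ldots,\gamma_J>0$ satisfy $\gamma_{j+1}\leq\gamma_j/2$ for $j<J$. Assume that, for all $j\leq J$ and $X\subseteq F$,
\begin{equation}\label{orth}
\alpha(X)\leq\gamma_j\ \text{ and }\ \beta(X)\leq\gamma_j\ \Longrightarrow\ \mu(X)\leq2^{-j}.
\end{equation}
Put $\delta_j:=2^{-j-1}\gamma_j$. Then there is $C\subseteq F$ such that, for all $j\leq J$ and $A,B\subseteq F$:
\begin{itemize}
\item[(a)] if $\alpha(A)\leq\delta_j$, then $\mu(A\setminus C)\leq2^{1-j}$;
\item[(b)] if $\beta(B)\leq\delta_j$, then $\mu(B\cap C)\leq2^{1-j}$.
\end{itemize}
\end{lem}

\begin{proof}
For each $j\leq J$ apply Lemma \ref{exhaustion} with $\eps=2^{-j}$ to the families $\{A:\alpha(A)\leq\delta_j\}$ and $\{B:\beta(B)\leq\delta_j\}$. We obtain sets $C_j$ and $D_j$ such that
\begin{equation}\label{absorb}
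\begin{aligned}
\alpha(A)\leq\delta_j\ &\Longrightarrow\ \mu(A\setminus C_j)\leq2^{-j},\\
\beta(B)\leq\delta_j\ &\Longrightarrow\ \mu(B\setminus D_j)\leq2^{-j}.
\end{aligned}
\end{equation}
Each of them is a union of fewer than $2^j$ members of the respective family, so $\alpha(C_j)\leq\gamma_j/2$ and $\beta(D_j)\leq\gamma_j/2$. Since $\gamma_{i+1}\leq\gamma_i/2$, it follows that
\begin{equation}\label{tails}
\alpha\Big(\bigcup_{i\geq j}C_i\Big)\leq\gamma_j\quad\text{and}\quad\beta\Big(\bigcup_{i\geq j}D_i\Big)\leq\gamma_j.
\end{equation}
Here and below all indices are at most $J$. Define
$$C:=\bigcup_{j}\Big(C_j\setminus\bigcup_{i>j}D_i\Big).$$

To prove (a), let $\alpha(A)\leq\delta_j$. A point of $C_j$ which is not in $C$ lies in some $D_i$ with $i>j$. Hence
$$A\setminus C\subseteq(A\setminus C_j)\cup X,\quad\text{where }X:=A\cap\bigcup_{i>j}D_i.$$
We have $\alpha(X)\leq\delta_j\leq\gamma_j$, and $\beta(X)\leq\gamma_j$ by \eqref{tails}. So $\mu(X)\leq2^{-j}$ by \eqref{orth}, and (a) follows from \eqref{absorb}.

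To prove (b), let $\beta(B)\leq\delta_j$. A point of $C$ lies in $C_i\setminus\bigcup_{l>i}D_l$ for some $i$. If it also lies in $D_j$, then $i\geq j$. Hence
$$B\cap C\subseteq(B\setminus D_j)\cup Y,\quad\text{where }Y:=B\cap\bigcup_{i\geq j}C_i.$$
We have $\beta(Y)\leq\delta_j\leq\gamma_j$, and $\alpha(Y)\leq\gamma_j$ by \eqref{tails}. So $\mu(Y)\leq2^{-j}$, and (b) follows from \eqref{absorb}.
\end{proof}

The numbers $\delta_j$ depend neither on $F$ nor on $J$. This uniformity gives our main result.

\begin{thm}\label{main}
There is no analytic Hausdorff gap over a bounded density ideal.
\end{thm}

\begin{proof}
Let $\I$ be generated by measures $\mu_n$ with supports $I_n$. After multiplying them by a common constant, we may assume that $\mu_n(\omega)\leq1$ for all $n$. Let $\A$ and $\B$ be analytic, $\I$-orthogonal and $\sigma$-directed modulo $\I$, and take $\alpha,\beta$ as in Lemma \ref{reduction}.

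For each $j$, apply Lemma \ref{uniform} with $\eps=2^{-j}$ to get $\gamma_j$ and $N_j$. Decreasing $\gamma_j$ and increasing $N_j$ does no harm, so we may assume that $\gamma_{j+1}\leq\gamma_j/2$ and $N_{j+1}>N_j$. Put $\delta_j:=2^{-j-1}\gamma_j$.

For $n\geq N_0$ let $J(n)$ be the largest $j$ with $N_j\leq n$. The assumptions of Lemma \ref{finite} hold for $F=I_n$, $\mu=\mu_n$ and $J=J(n)$. Let $C^{(n)}\subseteq I_n$ be the resulting set, and put $C:=\bigcup_{n\geq N_0}C^{(n)}$.

Fix $A\in\A$ and $j\in\omega$. Since $A\in\Exh(\alpha)$, \eqref{blocks} gives $\alpha(A\cap I_n)\to0$. So for all large $n$ we have $\alpha(A\cap I_n)\leq\delta_j$ and $j\leq J(n)$, and then $\mu_n(A\setminus C)\leq2^{1-j}$ by Lemma \ref{finite}(a). As $j$ was arbitrary, $A\setminus C\in\I$. In the same way, Lemma \ref{finite}(b) gives $B\cap C\in\I$ for every $B\in\B$. Thus $C$ separates $\A$ from $\B$.
\end{proof}

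Every Erd\H{o}s-Ulam ideal is generated by a sequence of probability measures \cite[Theorem 1.13.3(a)]{AQ}. Hence we obtain the answer to Farah's question.

\begin{cor}\label{Z}
There is no analytic Hausdorff gap over $\Z$. The same is true for every Erd\H{o}s-Ulam ideal, in particular for the ideal of sets of logarithmic density zero. \qed
\end{cor}

The result can also be stated without mentioning gaps: $\Z$ is an intersection of two analytic P-ideals only in the obvious way.

\begin{cor}
If $\Z=\J_0\cap\J_1$, where $\J_0$ and $\J_1$ are analytic P-ideals, then there is a partition $\omega=X_0\cup X_1$ such that $\J_i\cap\pt(X_i)=\Z\cap\pt(X_i)$ for $i=0,1$.
\end{cor}

\begin{proof}
The families $\J_0$ and $\J_1$ are $\Z$-orthogonal and $\sigma$-directed modulo $\Z$. Let $X_1$ separate $\J_0$ from $\J_1$, and put $X_0:=\omega\setminus X_1$.
\end{proof}

\section{Constructing Borel Hausdorff gaps}\label{sec:gaps}

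In this Section $\varphi$ is an lsc submeasure and $\I=\Exh(\varphi)$ is an ideal. We first describe a finite configuration which prevents separation.

\begin{df}
Let $\eps,\delta>0$, let $F\subseteq\omega$ be finite and $\emptyset\neq\E\subseteq\pt(F)$. The pair $(F,\E)$ is an \emph{$(\eps,\delta)$-obstacle} if every $C\subseteq F$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(O1)] $\varphi(E\setminus C)\geq\eps$ for some $E\in\E$;
\item[(O2)] there is $B\subseteq C$ such that $\varphi(B)\geq\eps$ and $\varphi(B\cap E)\leq\delta$ for all $E\in\E$.
\end{itemize}
\end{df}

The gap in the next Lemma is modelled on the one in \cite{AHG}. The sets on one side are covered by few members of $\E$, and the sets on the other side are small on each member of $\E$.

\begin{lem}\label{obstacle}
Suppose that there is $\eps>0$ such that for all $\delta>0$ and $N\in\omega$ there is an $(\eps,\delta)$-obstacle $(F,\E)$ with $F\cap N=\emptyset$. Then there is a Hausdorff gap over $\I$ both of whose sides are $F_{\sigma\delta}$.
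\end{lem}

\begin{proof}
Choose $(\eps,8^{-k})$-obstacles $(F_k,\E_k)$ with pairwise disjoint sets $F_k$, and put $U:=\bigcup_kF_k$. Let $c_k(X)$ be the least number of members of $\E_k$ needed to cover $X\cap F_k$, with $c_k(X)=\infty$ if there is no such cover. The formulas
$$\alpha_k(X):=\min\{1,2^{-k}c_k(X)\},\qquad\beta_k(X):=4^k\max_{E\in\E_k}\varphi(X\cap E)$$
define submeasures concentrated on $F_k$. Let
$$\A:=\{A\subseteq U:\ \alpha_k(A)\to0\},\qquad\B:=\{B\subseteq U:\ \beta_k(B)\to0\}.$$
These are the intersections of $\pt(U)$ with $\Exh(\sup_k\alpha_k)$ and $\Exh(\sup_k\beta_k)$. So they are $F_{\sigma\delta}$ and $\sigma$-directed, even modulo $Fin$.

Let $A\in\A$ and $B\in\B$. For all large $k$, the set $A\cap F_k$ is covered by fewer than $2^k$ members of $\E_k$, and each of them meets $B$ in a set of submeasure at most $4^{-k}$. Hence $\varphi(A\cap B\cap F_k)\leq2^{-k}$ for large $k$, and $A\cap B\in\I$ by \eqref{blocks}.

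Now fix $C\subseteq\omega$. At least one of the following two cases occurs.

\textbf{Case 1.} The set $C\cap F_k$ satisfies (O1) for infinitely many $k$. For these $k$ choose a witness $E_k$, and let $A$ be the union of the chosen sets. Then $\alpha_k(A)\leq2^{-k}$ for all $k$, so $A\in\A$. But $A\setminus C\notin\I$ by \eqref{blocks}.

\textbf{Case 2.} The set $C\cap F_k$ satisfies (O2) for infinitely many $k$. For these $k$ choose a witness $B_k$, and let $B$ be the union of the chosen sets. Then $\beta_k(B)\leq2^{-k}$ for all $k$, so $B\in\B$. But $B\cap C=B\notin\I$ by \eqref{blocks}.

Thus $C$ does not separate $\A$ from $\B$.
\end{proof}

Next we show that obstacles exist whenever a large set can be assembled from small pieces, each chosen arbitrarily far out. Fix $\eps,\delta>0$. Let $\W(\eps,\delta)$ be the smallest family $\W$ of finite subsets of $\omega$ satisfying the following two rules, for every finite $S$:
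\begin{itemize}
\item[(W1)] if $\varphi(S)\geq2\eps$, then $S\in\W$;
\item[(W2)] if for every $N$ there is a finite $Q$ with $Q\cap N=\emptyset$, $\varphi(Q)\leq\delta$ and $S\cup Q\in\W$, then $S\in\W$.
\end{itemize}
In the proof below, each piece is followed by several disjoint continuations, one for every possible trace of $C$ on that piece.

\begin{lem}\label{tree}
If $\emptyset\in\W(\eps,\delta)$, then for every $N$ there is an $(\eps,\delta)$-obstacle $(F,\E)$ with $F\cap N=\emptyset$.
\end{lem}

\begin{proof}
Let $\W'$ consist of the finite sets $S$ with the following property. For every $N$ there are a finite $F$ disjoint from $N$ and a nonempty $\E\subseteq\pt(F)$ such that for each $C\subseteq F$ some $P\subseteq F$ satisfies
\begin{equation}\label{star}
\varphi(S\cup P)\geq2\eps,\qquad P\setminus C\in\E,\qquad\varphi(P\cap C\cap E)\leq\delta\ \text{ for all }E\in\E.
\end{equation}
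We claim that $\W'$ obeys both rules, so that $\W(\eps,\delta)\subseteq\W'$. For (W1), take $F=P=\emptyset$ and $\E=\{\emptyset\}$.

For (W2), assume that $S$ satisfies its hypothesis with $\W'$ in place of $\W$, and fix $N$. Choose a finite $Q$ disjoint from $N$ with $\varphi(Q)\leq\delta$ and $S\cup Q\in\W'$. For each $X\subseteq Q$ in turn, choose a pair $(F_X,\E_X)$ as in the definition of $\W'$ for the set $S\cup Q$. Do this so that $F_X$ is disjoint from $N$, from $Q$ and from the sets $F_{X'}$ chosen earlier. Put
$$F:=Q\cup\bigcup_{X\subseteq Q}F_X,\qquad\E:=\{X\cup E:\ X\subseteq Q,\ E\in\E_X\}.$$
Given $C\subseteq F$, let $X:=Q\setminus C$. Let $P'\subseteq F_X$ satisfy \eqref{star} for $S\cup Q$, $\E_X$ and $C\cap F_X$, and put $P:=Q\cup P'$. Then $\varphi(S\cup P)\geq2\eps$ and $P\setminus C=X\cup(P'\setminus C)\in\E$. It remains to estimate $\varphi(Y)$ for $Y=P\cap C\cap(X'\cup E)$, where $X'\subseteq Q$ and $E\in\E_{X'}$.
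\begin{itemize}
\item If $X'=X$, then $X'\cap C=\emptyset$, so $Y=P'\cap C\cap E$.
\item If $X'\neq X$, then $P\cap E=\emptyset$, so $Y\subseteq Q$.
\end{itemize}
In both cases $\varphi(Y)\leq\delta$. Hence $S\in\W'$, and the claim is proved.

In particular $\emptyset\in\W'$. Given $N$, take the corresponding pair $(F,\E)$. For $C\subseteq F$, take $P$ as in \eqref{star}, so that $\varphi(P)\geq2\eps$. If $\varphi(P\setminus C)\geq\eps$, then $E=P\setminus C$ witnesses (O1). Otherwise $B=P\cap C$ witnesses (O2).
\end{proof}

\begin{thm}\label{gd}
If an analytic P-ideal $\I$ is not a generalized density ideal, then there is a Borel Hausdorff gap over $\I$.
\end{thm}

\begin{proof}
Write $\I=\Exh(\varphi)$ and assume that there is no Borel Hausdorff gap over $\I$. By Lemmas \ref{obstacle} and \ref{tree}, for every $j$ there is $\delta_j>0$ such that $\emptyset\notin\W_j:=\W(2^{-j},\delta_j)$.

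Let $S\notin\W_j$ be finite. By (W1), $\varphi(S)<2^{1-j}$. By (W2), there is $N_j(S)$ such that $S\cup Q\notin\W_j$ for every finite $Q$ disjoint from $N_j(S)$ with $\varphi(Q)\leq\delta_j$. Choose $0=n_0<n_1<\ldots$ so that $n_{k+1}\geq N_j(S)$ whenever $j\leq k$, $S\subseteq n_k$ and $S\notin\W_j$. Put $I_k:=[n_k,n_{k+1})$. We will show that
$$\I=\{A\subseteq\omega:\ \lim_{k\to\infty}\varphi(A\cap I_k)=0\},$$
so that $\I$ is a generalized density ideal. The inclusion from left to right follows from \eqref{blocks}.

Suppose that $\varphi(A\cap I_k)\to0$ and fix $j$. Take $k_0>j$ such that $\varphi(A\cap I_k)\leq\delta_j$ for all $k\geq k_0$. For $k\geq k_0$ let $S_k$ be the union of the sets $A\cap I_i$ over all $i$ with $k_0\leq i<k$ and $i\equiv k\pmod 2$. Then $S_{k_0}=S_{k_0+1}=\emptyset\notin\W_j$, and $S_k\subseteq n_{k-1}$ for all $k\geq k_0$.

If $S_k\notin\W_j$, then $n_k\geq N_j(S_k)$, and therefore $S_{k+2}=S_k\cup(A\cap I_k)\notin\W_j$. By induction no $S_k$ belongs to $\W_j$, so $\varphi(S_k)<2^{1-j}$ for all $k\geq k_0$. Treating even and odd $k$ separately and using lower semicontinuity, we get $\varphi(A\setminus n_{k_0})\leq2^{2-j}$. As $j$ was arbitrary, $A\in\I$.
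\end{proof}

\begin{Rem}
Theorem \ref{gd} includes Farah's theorem on tall $F_\sigma$ P-ideals, because of the well-known fact that a tall generalized density ideal is never $F_\sigma$. We recall the reason. Let $\I=\{A:\varphi_n(A)\to0\}$ be tall and put $\varphi=\sup_n\varphi_n$. Then $\varphi(\{i\})\to0$, and for some $\eps>0$ we have $\varphi_n(\omega)\geq\eps$ for infinitely many $n$. So we can choose sets $X_{j,l}$, lying in distinct blocks, with $2^{-j-1}\eps\leq\varphi(X_{j,l})\leq2^{-j}\eps$. The continuous map $x\mapsto\bigcup_{(j,l)\in x}X_{j,l}$ reduces to $\I$ the set of all $x\subseteq\omega\times\omega$ with finite vertical sections, and this set is not $F_\sigma$.
\end{Rem}

\section{Density ideals and simple density ideals}\label{sec:density}

Now we show that among density ideals Theorem \ref{main} is the best possible. Some care is needed, since a bounded density ideal may also be generated by an unbounded sequence: counting measures on longer and longer intervals generate $Fin$. The implication (i)$\Rightarrow$(ii) below is a variation on the construction of \cite{AHG}, and we do not claim it as new.

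\begin{thm}\label{char}
Let $\I$ be a density ideal generated by $(\mu_n)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is no analytic Hausdorff gap over $\I$;
\item[(ii)] there is $r>0$ such that $\sup_n\mu_n(\{i:\mu_n(\{i\})\leq r\})<\infty$;
\item[(iii)] $\I$ is a bounded density ideal.
\end{itemize}
If $\I$ is tall, then they are also equivalent to $\sup_n\mu_n(\omega)<\infty$.
\end{thm}

\begin{proof}
Let $I_n$ be the support of $\mu_n$ and put $\varphi:=\sup_n\mu_n$. Then $\I=\Exh(\varphi)$, and $\varphi$ agrees with $\mu_n$ on subsets of $I_n$.

(i)$\Rightarrow$(ii): Assume that (ii) fails. Fix $\delta\in(0,1]$ and $N\in\omega$, and put $t:=\lceil2/\delta\rceil$. For infinitely many $n$, the points of $I_n$ of mass at most $\delta/2$ form a set of measure at least $3t$. Pick such an $n$ with $I_n\cap N=\emptyset$. From these points choose disjoint sets $E_1,\ldots,E_t$ with $2\leq\mu_n(E_s)\leq3$ for all $s$. We check that $(I_n,\{E_1,\ldots,E_t\})$ is a $(1,\delta)$-obstacle.

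Let $C\subseteq I_n$ fail (O1). Then $\mu_n(E_s\cap C)>1$ for all $s$, so there are sets $B_s\subseteq E_s\cap C$ with $\delta/2\leq\mu_n(B_s)\leq\delta$. Their union has measure at least $t\delta/2\geq1$ and witnesses (O2). By Lemma \ref{obstacle}, condition (i) fails.

(ii)$\Rightarrow$(iii): Let $H:=\{i:\varphi(\{i\})>r\}$. A set $A$ belongs to $\I$ if and only if $A\cap H$ is finite and $\mu_n(A\setminus H)\to0$. So $\I$ is generated by the measures $A\mapsto\mu_n(A\setminus H)$ together with the unit masses at the points of $H$, arranged in one sequence. This sequence is bounded by (ii).

(iii)$\Rightarrow$(i): This is Theorem \ref{main}.

Finally, if $\I$ is tall, then the set $H$ above is finite for every $r>0$. In that case (ii) says precisely that $\sup_n\mu_n(\omega)<\infty$.
\end{proof}

Every simple density ideal equals $\Z_g$ for some nondecreasing $g\colon\omega\to[1,\infty)$ (see \cite{BDFS} or \cite[Section 1]{KPST}). For such a function put $L_k:=\{n:2^k\leq g(n)<2^{k+1}\}$.

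\begin{cor}\label{simple}
Let $g\colon\omega\to[1,\infty)$ be nondecreasing, with $g(n)\to\infty$ and $n/g(n)\not\to0$. There is no analytic Hausdorff gap over $\Z_g$ if and only if the sequence $(\card(L_k)/2^k)_{k\in\omega}$ is bounded.
\end{cor}

\begin{proof}
As observed in \cite[Section 6]{KPST}, following \cite[Theorem 3.2]{BDFS}, the ideal $\Z_g$ is generated by the measures $\mu_k(A):=2^{-k}\card(A\cap L_k)$. Indeed, for every $n\in L_k$ we have
$$\frac{\card(A\cap n)}{g(n)}\leq\sum_{i\leq k}2^{i-k}\mu_i(A),$$
and for $n=\max L_k$ we have $\mu_k(A)\leq2(\card(A\cap n)+1)/g(n)$. The ideal $\Z_g$ is tall, so Theorem \ref{char} applies.
\end{proof}

For example, there is a Borel Hausdorff gap over $\Z_g$ when $g(n)=(n+1)^p$ with $0<p<1$, and there is none when $p=1$.

\begin{Rem}
The condition in Corollary \ref{simple} is the one used in \cite[Section 6]{KPST} to compare simple density ideals with Erd\H{o}s-Ulam ideals. That comparison rests on \cite[Theorem 1.13.3(b)]{AQ}, which was later amended in \cite{Tr} (see \cite{CR}). We do not use either of these results.
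\end{Rem}

The measures in Theorem \ref{main} cannot be replaced by uniformly bounded submeasures, even by finite maxima of measures. In particular, the converse of Theorem \ref{gd} fails also for such sequences.

\begin{ex}
Partition $\omega$ into sets $I_n$, $n\geq1$, and identify $I_n$ with an $n\times n$ array. Let $\varphi_n(A)$ be the largest proportion of a row or a column of $I_n$ occupied by $A$. Put $\varphi:=\sup_n\varphi_n$, and let $\E_n$ be the set of rows of $I_n$. If $C\subseteq I_n$ occupies more than half of every row, then it occupies more than half of some column. This column meets every row in a single point. So $(I_n,\E_n)$ is a $(1/2,1/n)$-obstacle, and there is a Borel Hausdorff gap over $\Exh(\varphi)$.
\end{ex}

By Theorems \ref{gd} and \ref{char}, the only analytic P-ideals left undecided are generalized density ideals which are not density ideals. We were not able to settle this case in general.

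\begin{que}
Suppose that there is no analytic Hausdorff gap over an analytic P-ideal $\I$. Must $\I$ be a bounded density ideal?
\end{que}

\section{Gaps with one analytic side}\label{sec:oneside}

Todorcevic's theorem for $Fin$ needs only one of the two families to be analytic. In this Section we examine what remains of it for bounded density ideals. Given a generating sequence $(\mu_n)$, write $\|X\|:=\limsup_n\mu_n(X)$. The first half of the next proof adapts the argument of \cite{T1}.

\begin{thm}\label{approx}
Let $\I$ be generated by a sequence $(\mu_n)$ with $\sup_n\mu_n(\omega)<\infty$. Let $\A$ and $\B$ be $\I$-orthogonal and $\sigma$-directed modulo $\I$, and assume that $\A$ is analytic. Then for every $\eps>0$ there is a set $C$ such that $\|A\setminus C\|\leq\eps$ and $\|B\cap C\|\leq\eps$ for all $A\in\A$ and $B\in\B$.
\end{thm}

\begin{proof}
We may assume that $\mu_n(\omega)\leq1$ for all $n$. Let $I_n$ be the support of $\mu_n$. Call a nonempty family $\X\subseteq\A$ \emph{good} if
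$$\limsup_{n\to\infty}\ \sup_{A\in\X}\mu_n(A\cap B)\leq\eps^2\quad\text{for every }B\in\B.$$

We first show that $\A$ is a countable union of good families. Let $f\colon\omega^\omega\to\A$ be a continuous surjection. Let $U$ be the union of all basic open sets whose image under $f$ is a countable union of good families. Then $f[U]$ is such a union as well. Suppose that the closed set $K:=\omega^\omega\setminus U$ is nonempty.

If a basic open set $V$ meets $K$, then $f[V\cap K]$ is not good, since otherwise $V\subseteq U$. Let $B_V\in\B$ witness this. There is $B\in\B$ with $B_V\setminus B\in\I$ for all these countably many $V$. Then $B$ also witnesses that none of the families $f[V\cap K]$ is good. So for every $N$ the set
$$\{x\in K:\ \mu_n(f(x)\cap B)>\eps^2\text{ for some }n\geq N\}$$
is dense in $K$. It is also open in $K$, because each $\mu_n$ has finite support. By the Baire Category Theorem, some $x$ belongs to all these sets. Then $f(x)\cap B\notin\I$, a contradiction.

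Thus $\A=\bigcup_i\X_i$ with all $\X_i$ good. For each $i$ and $n$, apply Lemma \ref{exhaustion} to $\mu_n$ and the family $\{A\cap I_n:A\in\X_i\}$. Let $C_i$ be the union over $n$ of the resulting sets. Then $\|A\setminus C_i\|\leq\eps$ for all $A\in\X_i$. Moreover, for $B\in\B$,
$$\|B\cap C_i\|\leq\frac1\eps\limsup_{n\to\infty}\ \sup_{A\in\X_i}\mu_n(A\cap B)\leq\eps.$$
If no $C_i$ is as required, choose $A_i\in\A$ with $\|A_i\setminus C_i\|>\eps$, and then $A\in\A$ with $A_i\setminus A\in\I$ for all $i$. We get $\|A\setminus C_i\|>\eps$ for all $i$. This is impossible, since $A$ belongs to some $\X_i$.
\end{proof}

The error $\eps$ cannot be removed in ZFC. So, in contrast with the case of $Fin$, Theorem \ref{main} needs an assumption on both sides.

\begin{ex}
Assume the Continuum Hypothesis. We construct a Hausdorff gap $(\A,\B)$ over $\Z$ in which $\A$ is Borel. Let $\mu_k$ be the uniform probability measure on $I_k:=[2^k,2^{k+1})$. Partition $\omega\setminus\{0\}$ into infinite sets $K_n$, $n\geq1$, with $\min K_n\geq n$. Put
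$$\A:=\{A\subseteq\omega:\ \lim_{k\in K_n}\mu_k(A)=0\text{ for every }n\geq1\}.$$
This is the density ideal generated by the measures $\mu_k/n$, where $k\in K_n$. So $\A$ is Borel and $\sigma$-directed. Note that
\begin{equation}\label{columns}
X\in\A\ \text{ and }\ \mu_k(X)\leq2^{-n}\text{ for all }n\geq1,\ k\in K_n\quad\Longrightarrow\quad X\in\Z.
\end{equation}

Enumerate $\pt(\omega)$ as $\{D_\xi:\xi<\omega_1\}$ and fix $n\geq1$. We define functions $f^n_\xi$, $\xi<\omega_1$, by recursion. The domain of $f^n_\xi$ will be a subset of $K_n$ with infinite complement in $K_n$, and $f^n_\xi(k)$ will be a subset of $I_k$ of measure $2^{-n}$. We require that:
\begin{itemize}
\item[(a)] if $\zeta<\xi$, then $f^n_\xi$ extends $f^n_\zeta$ apart from finitely many arguments;
\item[(b)] if $\mu_k(D_\xi)\leq1/2$ for all but finitely many $k\in K_n$, then $f^n_\xi(k)\cap D_\xi=\emptyset$ for infinitely many $k\in\dom f^n_\xi$.
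\end{itemize}

At step $\xi$ we first find a function $f$ of this type which satisfies (a). This is clear unless $\xi$ is a limit ordinal. In that case let $\zeta_0<\zeta_1<\ldots$ be cofinal in $\xi$. Choose $k_0<k_1<\ldots$ with $k_i\in K_n\setminus\dom f^n_{\zeta_i}$ such that, on $[k_i,\infty)$, the function $f^n_{\zeta_i}$ extends $f^n_{\zeta_j}$ for all $j<i$. Let $f$ be the union of the restrictions of $f^n_{\zeta_i}$ to $[k_i,k_{i+1})$. It satisfies (a), and its domain omits every $k_i$. Now obtain $f^n_\xi$ by extending $f$ to infinitely many new arguments, leaving infinitely many unused. Choose the new value at $k$ disjoint from $D_\xi$ whenever $\mu_k(D_\xi)\leq1/2$. This gives (b).

Let $B_\xi$ be the union of all the sets $f^n_\xi(k)$, where $n\geq1$ and $k\in\dom f^n_\xi$. Put $\B:=\{B_\xi:\xi<\omega_1\}$. By \eqref{columns}, the families $\A$ and $\B$ are $\Z$-orthogonal. By (a) and \eqref{columns}, $B_\zeta\setminus B_\xi\in\Z$ for $\zeta<\xi$, so $\B$ is $\sigma$-directed modulo $\Z$.

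Suppose that $C$ separates $\A$ from $\B$, and let $D_\xi=\omega\setminus C$. Then $B_\xi\setminus D_\xi\in\Z$. By (b), for every $n\geq1$ there is $l_n\in K_n$ with $\mu_{l_n}(D_\xi)>1/2$. The set $A:=\bigcup_nI_{l_n}$ belongs to $\A$, but $A\setminus C=A\cap D_\xi\notin\Z$, a contradiction.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BDFS} M. Balcerzak, P. Das, M. Filipczak, J. Swaczyna, \emph{Generalized kinds of density and the associated ideals}, Acta Math. Hungar. 147 (2015), 97--115.

\bibitem{AQ} I. Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. 148 (2000), no. 702.

\bibitem{AHG} I. Farah, \emph{Analytic Hausdorff gaps}, in: Set theory (Piscataway, NJ, 1999), DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 58, Amer. Math. Soc., 2002, 65--72.

\bibitem{AHG2} I. Farah, \emph{Analytic Hausdorff gaps II: the density zero ideal}, Israel J. Math. 154 (2006), 235--246.

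\bibitem{CR} I. Farah, S. Ghasemi, A. Vaccaro, A. Vignati, \emph{Corona rigidity}, arXiv:2201.11618.

\bibitem{H} F. Hausdorff, \emph{Summen von $\aleph_1$ Mengen}, Fund. Math. 26 (1936), 241--255.

\bibitem{JK} W. Just, A. Krawczyk, \emph{On certain Boolean algebras $\pt(\omega)/I$}, Trans. Amer. Math. Soc. 285 (1984), 411--429.

\bibitem{KPST} A. Kwela, M. Pop{\l}awski, J. Swaczyna, J. Tryba, \emph{Properties of simple density ideals}, J. Math. Anal. Appl. 477 (2019), 551--575. Section numbers refer to the arXiv version.

\bibitem{S} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic 99 (1999), 51--72.

\bibitem{T1} S. Todorcevic, \emph{Analytic gaps}, Fund. Math. 150 (1996), 55--66.

\bibitem{T2} S. Todorcevic, \emph{Gaps in analytic quotients}, Fund. Math. 156 (1998), 85--97.

\bibitem{Tr} J. Tryba, \emph{Different kinds of density ideals}, J. Math. Anal. Appl. 498 (2021), 124930.

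\end{thebibliography}

\end{document}
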